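\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

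\title[Simplicity of hyperelliptic Jacobians of prime degree]{Simplicity of hyperelliptic Jacobians of prime degree and the degrees of endomorphism fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goodman showed that, for suitable primes $p$, the Jacobian of $y^2=f(x)$ with $f$ irreducible of degree $p$ is either absolutely simple or isogenous to a proper power of a CM abelian variety. We prove that the second alternative never occurs, and that for every odd prime $p$ the endomorphism ring is commutative with odd discriminant. Both results follow from a sharp bound: in characteristic zero, no prime larger than $g+1$ divides the degree of the endomorphism field of a hyperelliptic Jacobian of dimension $g$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a field of characteristic zero and $f\in K[x]$ is a separable polynomial of degree $2g+1$ or $2g+2$, with $g\geq 1$. The equation
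$$y^2=f(x)$$
defines a smooth projective curve $C_f$ of genus $g$, with Jacobian $J_f$. The splitting field of $f$ is $K(f)$ and its Galois group is $\Gal(f)$. Homomorphisms and isogenies are taken over $\bar K$, and $\End^0(J_f)=\End(J_f)\otimes\QQ$. The \emph{endomorphism field} $L$ is the finite Galois extension of $K$ cut out by the action of $G_K=\Gal(\bar K/K)$ on $\End(J_f)$.

Zarhin \cite{Zar00} proved that $\End(J_f)=\ZZ$ when $\deg f\geq5$ and $\Gal(f)$ is the symmetric or alternating group, and he has since treated many other insoluble groups. In degree $5$, Lombardo \cite[Proposition 4.7]{Lom} showed that the irreducibility of $f$ is enough to make $J_f$ absolutely simple. Goodman \cite[Theorems 1.1 and 1.2]{Goo19} considered irreducible $f$ of prime degree $p=2g+1$ over a number field, assuming that $2$ is a primitive root modulo $p$, or that $g$ is odd and $2$ has order $g$. He proved that either $\End^0(J_f)$ is a number field, or $J_f$ is isogenous to a power of an abelian variety with complex multiplication (CM) by a proper subfield of $\QQ(\zeta_p)$. The same alternative remains in his later work \cite{Goo21}, and for general abelian varieties it does occur \cite[\S 6]{GK17}.

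We show that it never occurs for hyperelliptic Jacobians. The hypothesis on $p$ below is the union of Goodman's two hypotheses. An order is called \emph{$2$-maximal} if it has odd index in the maximal order.

\begin{theorem}\label{thm:simple}
Let $p$ be an odd prime such that $-1$ and $2$ generate $\FF_p^*$, and let $f\in K[x]$ be irreducible of degree $p$. Then $J_f$ is absolutely simple, $E=\End^0(J_f)$ is a number field, and $\End(J_f)$ is $2$-maximal. Moreover:
\begin{enumerate}
\item if $2$ is a primitive root modulo $p$, or if $E$ is totally real, then $2$ is inert in $E$;
\item otherwise $2$ is the product of two distinct complex conjugate primes of $E$.
\end{enumerate}
\end{theorem}

With no hypothesis on $p$, we can still exclude repeated factors and non-commutative endomorphisms.

\begin{theorem}\label{thm:allp}
Let $p$ be any odd prime, and let $f\in K[x]$ be irreducible of degree $p$. Then $\End(J_f)$ is commutative and has odd discriminant. The Jacobian $J_f$ is isogenous to a product of pairwise non-isogenous simple abelian varieties $A_i$, and each $2\dim A_i$ is divisible by the order of $\langle -1,2\rangle\subseteq\FF_p^*$.

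Furthermore, $J_f$ is absolutely simple in each of the following cases:
\begin{enumerate}
\item $\Gal(f)$ is insoluble, in which case $\End(J_f)=\ZZ$;
\item $K$ is a number field, and some prime not above $2$ has ramification index divisible by $p$ in $K(f)/K$.
\end{enumerate}
\end{theorem}

These theorems are proved in \S\ref{sec:rings}; see Theorem \ref{thm:ring} for a statement which also allows degree $p+1$. They rest on a bound for the endomorphism field that needs no assumption on $f$ or $g$. For an abelian variety of dimension $g$, Silverberg \cite[Theorem 4.1]{Sil92} showed that the primes dividing $[L:K]$ are at most $2g+1$. Guralnick and Kedlaya \cite[Theorem 1.2]{GK17} showed that every such prime occurs, apart from certain Fermat primes. For hyperelliptic Jacobians we halve this range.

\begin{theorem}\label{thm:field}
Let $f\in K[x]$ be separable of degree $2g+1$ or $2g+2$. Then every prime divisor of $[L:K]$ is at most $g+1$.
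\end{theorem}

\begin{example}
The bound is attained whenever $p=g+1$ is an odd prime. Take $K=\QQ$ and $f=x^{2p}-2$. Then $C_f$ has the automorphism
$$(x,y)\longmapsto\bigl(2^{1/p}/x,\ \sqrt{-2}\,y/x^p\bigr).$$
As $\Aut(C_f)$ embeds Galois equivariantly in $\End(J_f)$, the field $L$ contains $2^{1/p}$.
\end{example}

\begin{remark}
Theorem \ref{thm:field} fails for non-hyperelliptic Jacobians: there are twists of the Klein quartic with $7\mid[L:K]$, see \cite[\S1]{GK17}. Theorem \ref{thm:simple} fails in positive characteristic, since $y^2=x^p-t$ over $\FF_l(t)$ is supersingular for odd primes $l\equiv-1\bmod p$. The polynomial $x^9-2$ shows that irreducibility does not imply simplicity in composite degree.
\end{remark}

Zarhin \cite[Theorem 1.1]{Zar22} proved that if $f_1$ is irreducible and $f_2$ is reducible, both of odd prime degree $p$, and if $J_{f_1}$ and $J_{f_2}$ are isogenous, then they have CM by $\QQ(\zeta_p)$. In characteristic zero our method identifies the isogeny class.

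\begin{theorem}\label{thm:isog}
Let $f_1,f_2\in K[x]$ be separable of odd prime degree $p$, with $f_1$ irreducible and $f_2$ reducible. If $\Hom(J_{f_2},J_{f_1})\neq0$, then both Jacobians are isogenous to the Jacobian of $y^2=x^p-1$.
\end{theorem}

\begin{remark}
One would like to know that $J_f$ is absolutely simple for every irreducible $f$ of odd prime degree. We do not prove this. The case left open is that of soluble $\Gal(f)$ with $\langle-1,2\rangle\neq\FF_p^*$, outside Theorem \ref{thm:allp}(2). The primes below $50$ concerned are $17$, $31$, $41$ and $43$.
\end{remark}

The new ingredient is Theorem \ref{thm:CM}, which determines the type of a CM factor of $J_f$ when a $p$-cycle acts on the branch points. Its proof is $2$-adic. We use Tate's Hodge--Tate map \cite{Tat67}, described through logarithmic differentials as in Coleman \cite{Col84}, to turn the CM type into identities between differentials on $\PP^1$ in characteristic $2$. We then solve these with the Cartier operator. The closest earlier results we know of are those of Elkin and Pries \cite{EP13} on the $2$-torsion of hyperelliptic Jacobians in characteristic $2$, which suggested the statement, and of Dokchitser and Morgan \cite{DM22} on ordinary reduction at $2$. We need no assumption on the reduction of the curve.

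\section{Restrictions on CM factors}\label{sec:CM}

In this section $C=C_f$ is defined over $\bar\QQ_2$, and we work over the completion $\CC_2$. Let $\OO$ be the valuation ring of $\CC_2$ and $k$ its residue field. A bar over a point or a function denotes reduction. Put $J=\Pic^0(C)$.

Let $A\subseteq J$ be an abelian subvariety isogenous to a power of a simple abelian variety with CM by a field $F$. Thus $F$ is the centre of $\End^0(A)$. Its CM type $\Phi$ is the set of embeddings $F\to\CC_2$ occurring in the Lie algebra of $A$; it contains exactly one embedding from each complex conjugate pair. We decompose
$$T_2(A)\otimes\CC_2=\bigoplus_{\tau\colon F\to\CC_2}V_\tau$$
according to the action of $F$.

By \cite[Theorem 6]{ST68}, CM abelian varieties have potentially good reduction, so the dual $A^\vee$ extends to an abelian scheme $\mathcal X$ over $\OO$. Let $\omega=H^0(\mathcal X,\Omega^1_{\mathcal X/\OO})$, on which $\varphi\in\End(A)$ acts by $(\varphi^\vee)^*$. The embeddings of $F$ occurring in $\omega\otimes\CC_2$ are those outside $\Phi$. Fix a morphism $\nu\colon C\to A^\vee$ such that $\nu^*\colon A=\Pic^0(A^\vee)\to J$ is the inclusion. Up to sign, it is an Albanese map followed by the dual of the inclusion.

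We begin by recalling the construction of the Hodge--Tate map, in the form we need.

\begin{lemma}\label{lem:HT}
There is an $\OO$-linear, $\End(A)$-equivariant map $\alpha\colon T_2(A)\otimes\OO\to\omega$ with the following property. Let $|\cdot|$ be an absolute value on $\CC_2(C)$ extending that of $\CC_2$, and let $\partial$ be a $\CC_2$-derivation of $\CC_2(C)$ with $|\partial w|\leq|w|$ for all $w$. Let $v\in T_2(A)$, let $D$ be a divisor on $C$ representing the image of $v$ in $A[2^n]$, and suppose $\dv(u)=2^nD$. Then
$$\bigl|\partial u/u-\langle\partial,\nu^*\alpha(v)\rangle\bigr|\leq|2^n|.$$
\end{lemma}

\begin{proof}
The image of $v$ in $A[2^n]$ is the class of a line bundle $\mathcal L$ on $\mathcal X$ with a trivialisation of $\mathcal L^{2^n}$, unique up to $\OO^*$. Choose generators of $\mathcal L$ on affine open sets $U$ covering $\mathcal X$. Their $2^n$-th powers are units $u_U$, and each $u_U/u_{U'}$ is the $2^n$-th power of a unit. Hence the forms $du_U/u_U$ glue modulo $2^n$. Global differentials on an abelian scheme commute with base change, so we obtain an element of $\omega/2^n\omega$. It is independent of the choices, additive in $\mathcal L$, and compatible with pull-back and with change of $n$. Define $\alpha(v)\in\omega$ as the limit, and extend $\OO$-linearly.

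Let $R$ be the valuation ring of $|\cdot|$. By properness, the restriction of $\nu$ to the generic point extends to a morphism $\Spec R\to\mathcal X$, which factors through some $U$. On $U$ the form $du_U/u_U-\alpha(v)$ is divisible by $2^n$. As $\partial R\subseteq R$, the required inequality holds for $\nu^*u_U$ in place of $u$. The divisor of $\nu^*u_U$ is $2^n$ times a divisor linearly equivalent to $D$. Thus $u=w^{2^n}\nu^*u_U$ for some $w\in\CC_2(C)^*$, and we conclude because $|2^n\partial w/w|\leq|2^n|$.
\end{proof}

Let $\BB\subseteq\PP^1(\CC_2)$ be the set of $2g+2$ branch points of $C$. A subset $S\subseteq\BB$ of even size defines a point of $J[2]$, namely the sum of the ramification points above $S$ minus $|S|/2$ fibres of $C\to\PP^1$. This gives the standard identification
$$J[2]\otimes k=\Bigl\{c\in k^{\BB}:\sum_b c_b=0\Bigr\}\Big/k\one,$$
where $\one_S$ is the indicator function of $S$ and $\one=\one_{\BB}$. Call a vector $c$ with sum zero \emph{admissible} if its class is the reduction of an element of $\ker\alpha$. By equivariance,
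\begin{equation}\label{eq:kernel}
V_\tau\cap(T_2(A)\otimes\OO)\subseteq\ker\alpha\qquad\text{for }\tau\in\Phi.
\end{equation}

Any coordinate $x$ on $\PP^1_{\CC_2}$ gives a reduction map $\BB\to\PP^1(k)$. Given such a coordinate, we attach to a vector $c$ with sum zero the differential
$$\eta(c)=\sum_{b\in\BB,\ \bar b\neq\infty}c_b\,\frac{dx}{x-\bar b}$$
on $\PP^1_k$. Its poles are simple, and its residue at any $z\in\PP^1(k)$ is $\sum_{\bar b=z}c_b$. Put $\eta_0=\eta(\one)$. The poles of $\eta_0$ are the points to which an odd number of branch points reduce.

\begin{proposition}\label{prop:poles}
Let $c$ be admissible, and let $x$ be a coordinate for which $\eta_0\neq0$. Then the differential $\eta(c)^2/\eta_0$ has at most simple poles.
\end{proposition}

\begin{proof}
For $b\in\BB$ put $\ell_b=x-b$ if $\bar b\neq\infty$, and $\ell_b=1-x/b$ otherwise, with $\ell_\infty=1$. Let $h_S=\prod_{b\in S}\ell_b$ and $h=h_{\BB}$. Then $\CC_2(C)=\CC_2(x,y)$ with $y^2=h$, and $\eta(\one_S)=d\bar h_S/\bar h_S$.

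Since $\eta_0\neq0$, the polynomial $\bar h$ is not a square. The Gauss norm on $\CC_2(x)$ therefore extends to $\CC_2(C)$ by $|w_0+w_1y|=\max(|w_0|,|w_1|)$, and the residue field is $k(x,\bar y)=k(\sqrt x)$. The derivation $\partial=2\,d/dx$ satisfies
$$\partial(w_0+w_1y)=2w_0'+(2w_1'+w_1h'/h)\,y,$$
so $|\partial w|\leq|w|$ for all $w$. It induces a $k$-derivation $\bar\partial$ of $k(\sqrt x)$, with $\bar\partial\bar y/\bar y=\bar h'/\bar h\neq0$.

Let $\sum_j\lambda_jv_j\in\ker\alpha$ reduce to the class of $c$, where $\lambda_j\in\OO$ and $v_j\in T_2(A)$. Let $S_j\subseteq\BB$ represent the image of $v_j$ in $J[2]$. Adding a multiple of $\one$ to $c$ changes $\eta(c)^2/\eta_0$ by a constant multiple of $\eta_0$, so we may assume $c=\sum_j\bar\lambda_j\one_{S_j}$.

Let $D_j$ represent the image of $v_j$ in $J[4]$. As $\frac12\dv(h_{S_j})$ represents its image in $J[2]$, there is a function $w_j$ with $\dv(h_{S_j}w_j^2)=4D_j$. We scale it so that $|w_j|=1$. Lemma \ref{lem:HT} with $n=2$ gives
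$$\Bigl|\sum_j\lambda_j\bigl(2h_{S_j}'/h_{S_j}+2\,\partial w_j/w_j\bigr)\Bigr|\leq|4|.$$
Dividing by $2$ and reducing, we find $\eta(c)/dx=\sum_j\bar\lambda_j\,\bar\partial\bar w_j/\bar w_j$. Put $\psi=\eta(c)/\eta_0\in k(x)$. Then
$$\psi\,\frac{d\bar y}{\bar y}=\sum_j\bar\lambda_j\frac{d\bar w_j}{\bar w_j}$$
as differentials of $k(\sqrt x)$, because the two sides have the same pairing with the non-zero derivation $\bar\partial$. The right-hand side has at most simple poles.

Consider the place of $k(\sqrt x)$ above $z\in\PP^1(k)$. There $\psi$ has order $2\ord_z\psi$. Squaring is an isomorphism $k(\sqrt x)\to k(x)$ which takes this place to $z$ and $\bar y$ to $\bar h$, so $d\bar y/\bar y$ has order $\ord_z\eta_0$. Hence $2\ord_z\psi+\ord_z\eta_0\geq-1$, which is the assertion.
\end{proof}

Next we choose a coordinate adapted to the support of an admissible vector.

\begin{lemma}\label{lem:coord}
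Let $c\neq0$ be admissible, with support $P\subseteq\BB$. There is a coordinate in which at least two points of $P$ have finite reduction, and the points of $P$ with finite reduction reduce to pairwise distinct poles of $\eta_0$.
\end{lemma}

\begin{proof}
Start with a coordinate in which all branch points are finite. By an affine transformation, move two points of $P$ at minimal distance to $0$ and $1$. The points of $P$ with finite reduction now have distinct reductions. Let $b$ be one of them, and suppose that $\bar b$ is not a pole of $\eta_0$. Then the disc $|x-b|<1$ contains an even number of branch points.

Choose $\rho\in\CC_2$ with $|\rho|$ minimal such that the disc $|x-b|\leq|\rho|$ contains an even number of branch points. We have $0<|\rho|<1$. In the coordinate $x_1=(x-b)/\rho$, an odd number of branch points reduce to $0$ and an even number reduce to $\infty$. So in this coordinate $\eta_0$ is non-zero and regular at $\infty$, while $\eta(c)=c_b\,dx_1/x_1$ has a pole there. This contradicts Proposition \ref{prop:poles}.
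\end{proof}

Let $p$ be an odd prime and $\zeta\in\OO$ a primitive $p$-th root of unity; we also write $\zeta$ for its reduction. Given distinct branch points $b_i$ indexed by $i\in\FF_p$, define
$$\chi_a=\sum_{i\in\FF_p}\zeta^{ai}\one_{\{b_i\}}\in k^{\BB}\qquad(a\in\FF_p^*).$$
Let $\Sigma\subseteq\FF_p^*$ be stable under multiplication by $-1$ and $2$, and write it as a disjoint union $\Sigma=\Psi\sqcup(-\Psi)$. Put $\epsilon(a)=0$ for $a\in\Psi$ and $\epsilon(a)=1$ for $a\in-\Psi$, and let
$$\gamma(a)=\sum_{m\geq0}\frac{\epsilon(2^ma)}{2^{m+1}}\qquad(a\in\Sigma).$$
Then $\gamma(a)+\gamma(-a)=1$. As the digits are periodic, $\gamma(a)>1/2$ for $a\in-\Psi$, and hence $\gamma(a)<1/2$ for $a\in\Psi$.

\begin{proposition}\label{prop:digits}
Suppose $\chi_a$ is admissible for every $a\in\Psi$. Then there is $t\in\FF_p^*$ such that, for every $a\in\Sigma$, the number $\gamma(a)$ is the fractional part of $ta/p$.
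\end{proposition}

\begin{proof}
We may assume $\Sigma$ is non-empty. Let $P=\{b_i:i\in\FF_p\}$, choose a coordinate as in Lemma \ref{lem:coord}, and let $\bar P\subseteq\PP^1(k)$ be the reduction of $P$. Put $Q=\{i:\bar b_i\neq\infty\}$. For $a\in\FF_p^*$ let
$$\eta_a=\eta(\chi_a)=\sum_{i\in Q}\zeta^{ai}\frac{dx}{x-\bar b_i},\qquad\phi_a=\eta_a/\eta_0\in k(x).$$
The poles of $\eta_a$ lie in $\bar P$. Comparing residues gives
\begin{equation}\label{eq:values}
\phi_a(\bar b_i)=\zeta^{ai}\qquad(i\in Q).
\end{equation}
Since $|Q|\geq2$, no $\phi_a$ is constant.

\smallskip
\emph{Step 1.} We first show that
\begin{equation}\label{eq:mult}
\phi_a\phi_{a'}=\phi_{a+a'}\qquad\text{for }a,a'\in\Psi.
\end{equation}
Note that $a+a'\neq0$. By Proposition \ref{prop:poles}, both $2\ord_z\eta_a$ and $2\ord_z\eta_{a'}$ are at least $\ord_z\eta_0-1$ at every point $z$. Thus $\eta_a\eta_{a'}/\eta_0$ has at most simple poles. Its residue at $\bar b_i$, for $i\in Q$, is $\zeta^{(a+a')i}$.

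It is regular at every other finite point $z$. This is clear if $z$ is a pole of $\eta_0$. If not, then $\eta_0=\bar h'\,dx/\bar h$ has even order at $z$, since $\bar h$ does and $\bar h'$ is a square; so the two lower bounds above improve to $\ord_z\eta_0$. Therefore $\eta_a\eta_{a'}/\eta_0-\eta_{a+a'}$ has no finite poles and at most a simple pole at $\infty$. Hence it is zero.

\smallskip
\emph{Step 2.} Fix a coset $\Gamma\subseteq\Sigma$ of $\langle-1,2\rangle$, and put $\pi_a=\phi_a\phi_{-a}$. We claim that $\pi_a$ is the same function $\pi$ for all $a\in\Gamma$, and that $\pi\eta_0$ has at most simple poles.

Let $\Car$ be the Cartier operator on the differentials of $k(x)$. It is additive, fixes logarithmic differentials, and satisfies $\Car(u^2\theta)=u\,\Car(\theta)$. In particular $\Car(\eta_{2a})=\eta_a$ for all $a\in\FF_p^*$. For $a\in\Psi$, equation \eqref{eq:mult} gives $\pi_{2a}\eta_0=\phi_a^2\eta_{-2a}$, whence
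\begin{equation}\label{eq:cartier}
\Car(\pi_{2a}\eta_0)=\pi_a\eta_0.
\end{equation}
As $\pi_{-a}=\pi_a$, this holds for all $a\in\Sigma$.

There is some $a\in\Gamma\cap\Psi$ with $-2a\in\Psi$. Otherwise $\Gamma\cap\Psi$ would be stable under doubling, and \eqref{eq:mult} would give $\phi_a^{2^{p-1}}=\phi_a$ for its elements, making $\phi_a$ constant. For this $a$, two applications of \eqref{eq:mult} give
$$\pi_a=\phi_a\cdot\phi_a\phi_{-2a}=\pi_{2a}.$$
So $\pi_a\eta_0$ is fixed by $\Car$. By \eqref{eq:cartier} and induction, $\pi_{a/2^m}=\pi_a$ for all $m\geq0$, which proves the first part of the claim. The second follows because $\Car$ sends a pole of order $e$ to a pole of order at most $(e+1)/2$.

\smallskip
\emph{Step 3.} We next show that the $\phi_a$ with $a\in\Gamma$ are, up to constants, powers of one function. If $a\in\Gamma\cap\Psi$, then $\phi_{2a}=\phi_a^2$. If $a\in\Gamma\cap(-\Psi)$, then $\phi_{2a}=\pi/\phi_{-a}^2=\phi_a^2/\pi$. In both cases
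$$\dv\phi_a=\tfrac12\epsilon(a)\dv\pi+\tfrac12\dv\phi_{2a},$$
and iterating gives $\dv\phi_a=\gamma(a)\dv\pi$. In particular $\pi$ is not constant, and $0<\gamma(a)<1$.

Let $N$ be the greatest common divisor of the coefficients of $\dv\pi$, and write $\pi=r^N$ with $r\in k(x)$. Then $n(a)=N\gamma(a)$ is an integer, and $\phi_a$ is a constant multiple of $r^{n(a)}$. Fix distinct $i,j\in Q$, independently of $\Gamma$. By \eqref{eq:values} we have $\pi(\bar b_i)=\pi(\bar b_j)=1$, and $\lambda=r(\bar b_i)/r(\bar b_j)$ satisfies
\begin{equation}\label{eq:lambda}
\lambda^N=1,\qquad\lambda^{n(a)}=\zeta^{a(i-j)}\quad(a\in\Gamma).
\end{equation}
It follows that $p$ divides $N$.

\smallskip
\emph{Step 4.} Finally we determine $N$ and $r$. Take $a\in\Gamma\cap(-\Psi)$, so that $n(a)\geq(N+1)/2$. The differential $\eta_a$ has at most $p$ poles, all simple, and so at most $p-2$ zeros counted with multiplicity. At a zero of $r$ of multiplicity $\mu$, the differential $\eta_a=\phi_a\eta_0$ vanishes to order at least $\mu n(a)-1\geq\mu(N-1)/2$. Thus
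$$(N-1)\deg r\leq 2p-4.$$
As $p\mid N$, this forces $N=p$ and $\deg r=1$.

Let $z_0$ be the pole of $r$ and $z_1$ its zero. By Step 2, $\eta_0=r^{-p}\cdot\pi\eta_0$ vanishes to order at least $p-1$ at $z_0$. So $\eta_0$ has at least $p+1$ poles. Each of these other than $z_1$ is a pole of $\eta_a=\phi_a\eta_0$, and hence lies in $\bar P$. Therefore $\eta_0$ has exactly $p+1$ poles, $z_1$ is its only pole outside $\bar P$, and $z_0$ is its only zero.

This description of $z_0$ and $z_1$ does not involve $\Gamma$. So $r$, up to a constant factor, does not depend on $\Gamma$, and neither does $\lambda$. By \eqref{eq:lambda}, $\lambda$ is a primitive $p$-th root of unity. Writing $\zeta^{i-j}=\lambda^t$, we obtain $n(a)\equiv ta\bmod p$ for all $a\in\Sigma$. Since $\gamma(a)=n(a)/p$ lies between $0$ and $1$, we are done.
\end{proof}

\begin{example}
For $y^2=x^p-1$ with $b_i=\zeta^i$, we have $\eta_0=x^{p-1}dx/(x^p-1)$ and $\phi_a=x^{a-p}$ for $0<a<p$. The differential $\eta_a^2/\eta_0$ has at most simple poles exactly when $a>p/2$. Here $\pi=x^{-p}$, $r=1/x$ and $t=-1$.
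\end{example}

\begin{theorem}\label{thm:CM}
Let $s$ be an automorphism of $T_2(J)$ of odd prime order $p$, which preserves the Weil pairing and acts on $J[2]$ as a $p$-cycle of $\BB$. Suppose $s$ preserves $T_2(A)$ and commutes there with $F$. Let $\Sigma$ be the set of $a\in\FF_p^*$ such that $\zeta^a$ is an eigenvalue of $s$ on $T_2(A)\otimes\CC_2$. Then each $\zeta^a$ with $a\in\Sigma$ occurs in a unique summand $V_{\tau_a}$, and the following hold:
\begin{enumerate}
\item the map $a\mapsto\tau_a$ is injective;
\item there is $t\in\FF_p^*$ such that $\tau_a\in\Phi$ if and only if $ta\in\{1,\dots,(p-1)/2\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write the cycle as $b_i\mapsto b_{i-1}$. For $a\in\FF_p^*$, the $\zeta^a$-eigenspace in $J[2]\otimes k$ is the line spanned by $\chi_a$. As $p$ is invertible in $\OO$, the $\zeta^a$-eigenspace in $T_2(J)\otimes\OO$ is a direct summand of rank one, with a generator $e_a$ reducing to $\chi_a$. This gives the uniqueness of $\tau_a$. As $T_2(A)$ is a direct summand of $T_2(J)$, we have $e_a\in T_2(A)\otimes\OO$ for $a\in\Sigma$.

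Let $a\in\Sigma$. The Weil pairing is non-degenerate on $T_2(A)\otimes\CC_2$, and $e_a$ is orthogonal to every eigenspace except that of $\zeta^{-a}$. Hence $-a\in\Sigma$. The Rosati involution acts on $F$ by complex conjugation, so $\tau_{-a}$ is the complex conjugate of $\tau_a$. Next let $\mathrm{Fr}$ be a continuous automorphism of $\CC_2$ with $\mathrm{Fr}(\zeta)=\zeta^2$. Applying $1\otimes\mathrm{Fr}$ to $e_a$ shows that $2a\in\Sigma$ and $\tau_{2a}=\mathrm{Fr}\circ\tau_a$.

Put $\Psi=\{a\in\Sigma:\tau_a\in\Phi\}$. Then $\Sigma=\Psi\sqcup(-\Psi)$, and $\chi_a$ is admissible for $a\in\Psi$ by \eqref{eq:kernel}. Proposition \ref{prop:digits} gives (2), and shows that $\gamma$ is injective. If $\tau_a=\tau_{a'}$, then $\tau_{2^ma}=\tau_{2^ma'}$ for all $m\geq 0$. So $\gamma(a)=\gamma(a')$, and $a=a'$.
\end{proof}

\section{Large primes and the endomorphism field}\label{sec:field}

We return to an arbitrary field $K$ of characteristic zero, and write $J=J_f$ and $\BB\subseteq\PP^1(\bar K)$ for the branch locus. The branch points, and the torsion points, endomorphisms and abelian subvarieties of $J$, are all defined over the algebraic closure of the field generated by the coefficients of $f$. We fix an embedding of this countable field in $\bar\QQ_2$. It identifies $T_2(J)$ and $\End(J)$ with the corresponding objects over $\bar\QQ_2$, so Theorem \ref{thm:CM} applies to $J$.

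By a \emph{$p$-element} of $G_K$ we mean an element of a pro-$p$ subgroup. By Sylow's theorem for profinite groups, any element of order $p$ in a finite quotient of a closed subgroup of $G_K$ lifts to a $p$-element of that subgroup.

\begin{lemma}\label{lem:cycle}
Let $p>g+1$ be prime, and let $\sigma\in G_K$ be a $p$-element whose image $s$ in $\Aut(T_2(J))$ is non-trivial. Then $\sigma$ acts on $\BB$ as a $p$-cycle, and $s$ has order $p$ and preserves the Weil pairing.
\end{lemma}

\begin{proof}
The kernel of $\Aut(T_2(J))\to\Aut(J[2])$ is a pro-$2$ group, and $p$ is odd. So $s$ has the same order as its image in $\Aut(J[2])$. That image is induced by a permutation of $\BB$ of $p$-power order, which must be a $p$-cycle as $|\BB|=2g+2<2p$. The $2$-adic cyclotomic character takes values in a pro-$2$ group, so it is trivial on $\sigma$.
\end{proof}

The use of the Skolem--Noether Theorem and the reduced norm in the next proof follows Goodman's treatment of the case $p=2g+1$ in \cite[\S2]{Goo19}.

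\begin{proof}[Proof of Theorem \ref{thm:field}]
Suppose a prime $p>g+1$ divides $[L:K]$. Choose a $p$-element $\sigma$ acting non-trivially on $\End(J)$. This action is conjugation by the image $s$ of $\sigma$ in $\Aut(T_2(J))$, so Lemma \ref{lem:cycle} applies.

The Jacobian has at most $g<p$ isotypic components, so $\sigma$ preserves each of them. Let $A$ be one such that $\sigma$ acts non-trivially on $D=\End^0(A)$. Let $F$ be the centre of $D$, and $d^2=[D:F]$. Decompose $T_2(A)\otimes\CC_2=\bigoplus_\tau V_\tau$ under $F$. The spaces $V_\tau$ have equal dimension, and each is a module over $D\otimes_{F,\tau}\CC_2\cong M_d(\CC_2)$. So each is a sum of $m$ copies of the simple module, where
$$d\,m\,[F:\QQ]=2\dim A.$$
Since $\dim A<p$, neither $d$ nor $[F:\QQ]$ is divisible by $p$.

It follows that $\sigma$ acts trivially on $F$. By the Skolem--Noether Theorem it acts on $D$ as conjugation by some $u\in D^*\setminus F$; in particular $d\geq2$. We have $u^p\in F^*$, and taking reduced norms shows that $(u^p)^d$ is a $p$-th power in $F^*$. Hence so is $u^p$, and after rescaling we may assume that $u$ has order $p$.

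The characteristic polynomial of $u$ on $T_2(A)\otimes\CC_2$ has rational coefficients, and its degree is at most $2g<2(p-1)$. So every primitive $p$-th root of unity is an eigenvalue of multiplicity exactly one. All multiplicities are divisible by $m$, whence $m=1$ and $d[F:\QQ]=2\dim A$. Thus $A$ is of CM type. As the characteristic is zero, $A$ is isogenous to the $d$-th power of a simple abelian variety with CM by $F$, see \cite[\S5.1]{Shi98}. Moreover $[F:\QQ]\leq\dim A<p-1$.

Let $q\in F[X]$ be a monic irreducible common factor of the $p$-th cyclotomic polynomial and the reduced characteristic polynomial of $u$. The roots of $\tau(q)$ are eigenvalues of $u$ on $V_\tau$. By multiplicity one, the polynomials $\tau(q)$ are pairwise distinct, so the coefficients of $q$ generate $F$. Therefore $F$ embeds in $\QQ(\zeta_p)$, and $\deg q=[\QQ(\zeta_p):F]>1$. This degree is odd, because $\QQ(\zeta_p)/\QQ$ is cyclic and $F$ is not real. So $u$ has at least three distinct eigenvalues on $V_\tau$.

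Now $u^{-1}s$ commutes with $D$, and $V_\tau$ is a simple $M_d(\CC_2)$-module, so $u^{-1}s$ is a scalar on $V_\tau$. Hence $s$ also has at least three distinct eigenvalues on $V_\tau$. Two of them are primitive $p$-th roots of unity, contradicting Theorem \ref{thm:CM}(1).
\end{proof}

\section{Endomorphism rings in prime degree}\label{sec:rings}

In this section $p=2g+1$ is prime, so that $f$ has degree $p$ or $p+1$. We assume that $p$ divides the order of $\Gal(f)$; this holds when $f$ is irreducible of degree $p$.

Let $\sigma\in G_K$ be any $p$-element with non-trivial image in $\Gal(f)$, and let $s$ be its image in $\Aut(T_2(J))$. By Lemma \ref{lem:cycle}, $s$ has order $p$ and preserves the Weil pairing. Its action on $J[2]$ shows that its characteristic polynomial is the $p$-th cyclotomic polynomial. By Theorem \ref{thm:field}, $\sigma$ fixes $L$, so $s$ commutes with $\End(J)$.

\begin{theorem}\label{thm:ring}
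Suppose $p=2g+1$ is a prime dividing the order of $\Gal(f)$. Then the following hold:
\begin{enumerate}
\item $\End(J)\otimes\ZZ_2$ embeds in $\ZZ[\zeta_p]\otimes\ZZ_2$, with the Rosati involution corresponding to complex conjugation;
\item $\End(J)$ is commutative and has odd discriminant;
\item $J$ is isogenous to a product of pairwise non-isogenous simple abelian varieties $A_i$, and the order of $\langle-1,2\rangle\subseteq\FF_p^*$ divides each $2\dim A_i$.
\end{enumerate}
In particular, $J$ is absolutely simple if $\langle-1,2\rangle=\FF_p^*$.
\end{theorem}

\begin{proof}
As $s$ has distinct eigenvalues, its centraliser in $\End(T_2(J))$ is an order in $\QQ_2[s]$. This order contains the maximal order $\Lambda=\ZZ_2[s]\cong\ZZ[\zeta_p]\otimes\ZZ_2$, so equals it. The adjoint of $s$ under the Weil pairing is $s^{-1}$, and (1) follows.

The injection $\End(J)\otimes\FF_2\to\End(J[2])$ factors through $\Lambda/2\Lambda$, which is reduced. So $\End(J)\otimes\FF_2$ is a product of finite fields, proving (2).

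Thus $\End^0(J)$ is a product of number fields. Its primitive idempotents cut out pairwise non-isogenous simple abelian subvarieties $A_i$, defined over $L$. Each $T_2(A_i)\otimes\QQ_2$ is stable under $s$ and non-degenerate for the Weil pairing. So the eigenvalues of $s$ on it are stable under squaring and under inversion. They are $2\dim A_i$ distinct primitive $p$-th roots of unity, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
By Theorem \ref{thm:ring}, $J$ is absolutely simple and $E$ is a number field. As the discriminant of $\End(J)$ is odd, this order is $2$-maximal and $2$ is unramified in $E$.

If $2$ is a primitive root modulo $p$, then $\QQ(\zeta_p)\otimes\QQ_2$ is a field. Hence so is its subalgebra $E\otimes\QQ_2$, and $2$ is inert in $E$. In general, let $E^+$ be the maximal totally real subfield of $E$, which is the fixed field of the Rosati involution. Then $E^+\otimes\QQ_2$ embeds in $\QQ(\zeta_p+\zeta_p^{-1})\otimes\QQ_2$, which is a field by the hypothesis on $p$. So $2$ is inert in $E^+$.

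Suppose finally that $2$ is not a primitive root and $E\neq E^+$. Then $-1\notin\langle2\rangle$, so $2$ has odd order modulo $p$. By Theorem \ref{thm:ring}(1), the primes of $E$ above $2$ have odd residue degree. Therefore the prime $2$ of $E^+$ splits in the quadratic extension $E/E^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allp}]
By Theorem \ref{thm:ring}, only the two criteria for simplicity remain.

(1) The group $H=\Gal(L(f)/L)$ is normal in $\Gal(f)$. By Theorem \ref{thm:field} its index is prime to $p$, so it is transitive on the roots. By Burnside's theorem \cite[\S7]{Pas68}, a transitive group of degree $p$ is doubly transitive or has a normal Sylow $p$-subgroup. In the second case this subgroup of $H$ would be normal in $\Gal(f)$, which would then lie in the soluble group $\mathrm{AGL}(1,p)$. So $H$ is doubly transitive. As the degree is odd, the centraliser of $H$ in $\End(J[2])$ is then $\FF_2$, and so $\End(J)=\ZZ$; see \cite[Proposition 3.2]{Goo19}.

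(2) We argue as in \cite[Proposition 2.3]{Goo21}. We may choose $\sigma$ in an inertia group at a prime not above $2$. It lies in $G_L$, and so acts on each $T_2(A_i)$. By Grothendieck \cite[Expos\'e IX, Th\'eor\`eme 4.3]{SGA7}, the characteristic polynomial of such an inertia element on the $2$-adic Tate module of an abelian variety has rational coefficients. Here it divides the $p$-th cyclotomic polynomial, so $A_i=J$.
\end{proof}

We finish with the application to isogenies.

\begin{proposition}\label{prop:isog}
Suppose $p=2g+1$ is a prime dividing the order of $\Gal(f)$. Let $X/K$ be an abelian variety with $p\nmid[K(X[2]):K]$. If $\Hom(X,J)\neq0$, then $J$ is absolutely simple and isogenous to the Jacobian of $y^2=x^p-1$.
\end{proposition}

\begin{proof}
The element $\sigma$ acts trivially on $X[2]$, and hence on $T_2(X)$. Let $\varphi\colon X\to J$ be non-zero, with image $A$. On Tate modules, $\sigma(\varphi)=s\circ\varphi$. As $A$ is the image of an endomorphism of $J$, it is stable under $\sigma$. Choose $\psi\in\Hom(A,X)\otimes\QQ$ with $\varphi\psi=\mathrm{id}_A$. Then $s$ acts on $T_2(A)$ as the element $\sigma(\varphi)\psi$ of $\End^0(A)$, so its characteristic polynomial there is rational. Hence $A=J$ and $s\in\End^0(J)$.

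By Theorem \ref{thm:ring}(1), $\End^0(J)$ has dimension at most $p-1$. So it equals $\QQ(s)\cong\QQ(\zeta_p)$, and $J$ is simple with CM by this field. In Theorem \ref{thm:CM} we now have $\Sigma=\FF_p^*$ and $\tau_a(s)=\zeta^a$. Part (2) of that theorem says that $s^t$ acts on the Lie algebra of $J$ with eigenvalues $\zeta,\zeta^2,\dots,\zeta^g$. These are also the eigenvalues of $(x,y)\mapsto(\zeta x,y)$ on the differentials $x^{j-1}dx/y$, $1\leq j\leq g$, of $y^2=x^p-1$. The two Jacobians therefore have the same CM type, and so are isogenous \cite[\S6.1]{Shi98}.
\end{proof}

A reducible polynomial of degree $p$ has Galois group of order prime to $p$. So Proposition \ref{prop:isog} applies to $J=J_{f_1}$ and $X=J_{f_2}$. As $J_{f_1}$ is simple and the dimensions agree, any non-zero homomorphism $J_{f_2}\to J_{f_1}$ is an isogeny. This proves Theorem \ref{thm:isog}.

\begin{thebibliography}{Goo21}

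\bibitem[Col84]{Col84} R.~Coleman, \emph{Hodge--Tate periods and $p$-adic abelian integrals}, Invent. Math. 78 (1984), 351--379.

\bibitem[DM22]{DM22} V.~Dokchitser and A.~Morgan, \emph{A note on hyperelliptic curves with ordinary reduction over $2$-adic fields}, arXiv:2203.11254.

\bibitem[EP13]{EP13} A.~Elkin and R.~Pries, \emph{Ekedahl--Oort strata of hyperelliptic curves in characteristic $2$}, Algebra Number Theory 7 (2013), 507--532.

\bibitem[GK17]{GK17} R.~Guralnick and K.~S.~Kedlaya, \emph{Endomorphism fields of abelian varieties}, Res. Number Theory 3 (2017); arXiv:1606.02803.

\bibitem[Goo19]{Goo19} P.~Goodman, \emph{Restrictions on endomorphism rings of jacobians and their minimal fields of definition}, arXiv:1901.05730.

\bibitem[Goo21]{Goo21} P.~Goodman, \emph{Endomorphism algebras of abelian varieties with large cyclic $2$-torsion field over a given field}, arXiv:2111.01565.

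\bibitem[Lom19]{Lom} D.~Lombardo, \emph{Computing the geometric endomorphism ring of a genus-$2$ Jacobian}, Math. Comp. 88 (2019), 889--929.

\bibitem[Pas68]{Pas68} D.~Passman, \emph{Permutation groups}, Benjamin, 1968.

\bibitem[SGA7]{SGA7} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[Shi98]{Shi98} G.~Shimura, \emph{Abelian varieties with complex multiplication and modular functions}, Princeton University Press, 1998.

\bibitem[Sil92]{Sil92} A.~Silverberg, \emph{Fields of definition for homomorphisms of abelian varieties}, J. Pure Appl. Algebra 77 (1992), 253--262.

\bibitem[ST68]{ST68} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968), 492--517.

\bibitem[Tat67]{Tat67} J.~Tate, \emph{$p$-divisible groups}, in Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

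\bibitem[Zar00]{Zar00} Yu.~G.~Zarhin, \emph{Hyperelliptic jacobians without complex multiplication}, Math. Res. Lett. 7 (2000), 123--132.

\bibitem[Zar22]{Zar22} Yu.~G.~Zarhin, \emph{Non-isogenous elliptic curves and hyperelliptic jacobians II}, arXiv:2204.10567.

\end{thebibliography}

\end{document}
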